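\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Spin exchange between excitons in Cu$_2$O beyond perturbation theory, and its consequences for Auger decay and Bose-Einstein condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two orthoexcitons in Cu$_2$O can turn into two paraexcitons by exchanging carriers. The rate has been known from a golden-rule estimate, and from four-body calculations that set the ortho-para splitting $\Delta E$ to zero. We derive a closed formula which holds to all orders in the interaction and at finite $\Delta E$. The interaction enters only through the difference of two phase shifts. The relative error is of the order of $\Delta E$ divided by the exciton binding energy, however weakly the biexciton is bound. Published effective-mass phase shifts give a rate coefficient of $(0.7$--$1.3)\times10^{-16}$ cm$^3$/ns for a cold unpolarized gas. This is four to seven times below the golden-rule estimate, which we show to exceed the unitarity limit above 5 K. We also obtain the dependence on temperature and polarization, a ceiling on resonant enhancement, and a relation between the Auger losses of the two species.
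\end{abstract}

\maketitle

Bose-Einstein condensation of excitons has been sought in Cu$_2$O for more than four decades \cite{review}, and a trapped condensate has been reported at sub-Kelvin temperatures \cite{Morita}. Throughout this search the main obstacle has been the inelastic collisions between excitons, which deplete the gas and heat it.

The lowest exciton of Cu$_2$O consists of an electron and a hole of comparable mass, each with an effective spin $1/2$. Its binding energy is $E_b\approx150$ meV. Electron-hole exchange places the three orthoexciton states $\Delta E=12$ meV above the single paraexciton state. Light creates mostly orthoexcitons, while the species that can condense is the paraexciton, so the conversion of one into the other matters in almost every experiment \cite{phonon}.

O'Hara {\it et al.} found that orthoexcitons disappear in two-body collisions, with a coefficient of about $10^{-16}$ cm$^3$/ns, and attributed this to Auger decay \cite{OHara}. Kavoulakis and Mysyrowicz proposed that two orthoexcitons instead exchange their electrons or holes and leave as paraexcitons \cite{KM}. If the orthoexciton density obeys $dn_o/dt=-Cn_o^2$, their order-of-magnitude calculation gives $C\approx5\times10^{-16}$ cm$^3$/ns. Kubouchi {\it et al.} later observed a density-dependent conversion and compared it with this number \cite{Kubouchi}. Paraexcitons were then found to have a large two-body loss of their own \cite{Yoshioka}, which has been connected with the biexciton \cite{WJ,Cam}.

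The theory of the conversion faces a difficulty. The golden rule keeps $\Delta E$, but it cannot describe an interaction strong enough to bind a biexciton. Shumway and Ceperley solved the four-body problem essentially exactly \cite{SC}, as others have done for positronium \cite{Ivanov,Higgins}, but with $\Delta E=0$. In Cu$_2$O the splitting exceeds both the thermal energy and the binding energy that the biexciton would have without it, so neither approximation is justified.

In this study we keep both effects. Our main result, Eq.~(\ref{main}), gives the conversion probability at finite $\Delta E$ in terms of the phase shifts at $\Delta E=0$, with an estimate of the error. The idea of matching singlet and triplet solutions at short distances to split thresholds at long distances is borrowed from the frame-transformation and accumulated-phase methods for cold atoms \cite{frame}. A two-channel description of paraexciton scattering, with the biexciton as a Feshbach resonance, is due to Cam \cite{Cam}. To our knowledge, the closed formula, its error estimate and the rates that follow from it are new.

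We begin with the spin structure. The Hamiltonian of two electrons and two holes is $H_0+H_x$. Here $H_0$ is independent of spin and includes the spin-averaged exchange, while
\begin{equation}
H_x=\sum_{i\in e}\sum_{j\in h} I(r_{ij})\,{\bf s}_i\cdot{\bf s}_j .
\label{Hx}
\end{equation}
To first order, $H_x$ shifts an orthoexciton by $\Delta E/4$ and a paraexciton by $-3\Delta E/4$. We give both species the same mass $m$ and consider $s$-wave collisions in a dilute gas \cite{waves}.

An $s$-wave orbital state is even under the simultaneous interchange of the electrons and of the holes. The total electron spin and the total hole spin are therefore both 0 (the singlet configuration) or both 1 (the triplet configuration). We denote the corresponding phase shifts of $H_0$ by $\delta_s$ and $\delta_t$, and the scattering lengths by $a_s$ and $a_t$.

The total spin $J$ is conserved. A pair with $J=2$ consists of two orthoexcitons, and a pair with $J=1$ of one exciton of each kind, so neither can convert. For $J=0$ there is a singlet state $|s\rangle$ and a triplet state $|t\rangle$. The states of two orthoexcitons and of two paraexcitons are \cite{SC}
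\begin{equation}
|o\rangle=\tfrac{\sqrt3}{2}|s\rangle+\tfrac12|t\rangle,\qquad
|p\rangle=-\tfrac12|s\rangle+\tfrac{\sqrt3}{2}|t\rangle .
\label{spin}
\end{equation}
We write $c_\alpha=\langle s|\alpha\rangle$ for $\alpha=o,p$. The relative wave numbers $k_o=k$ and $k_p=k'$ satisfy
\begin{equation}
k'^2=k^2+k_0^2,\qquad k_0^2=2m\Delta E/\hbar^2 .
\end{equation}
To first order in $H_x$, the energy measured from the two-exciton threshold of $H_0$ is $\hbar^2\bar k^2/m$, where
\begin{equation}
\bar k^2=\sum_\alpha c_\alpha^2k_\alpha^2=k^2+k_0^2/4 .
\label{kbar}
\end{equation}

Let $P$ be the probability that a $J=0$ pair converts, and let $\rho$ be the spin density matrix of an orthoexciton in the Cartesian basis. The $J=0$ state is $(|xx\rangle+|yy\rangle+|zz\rangle)/\sqrt3$. Its weight is thus $\eta/3$, with $\eta={\rm Tr}(\rho\rho^T)$. One has $\eta=1/3$ for an unpolarized gas, $\eta=1$ for linear polarization, and $\eta=0$ for circular polarization. The density of pairs is $n_o^2/2$, their relative velocity is $2\hbar k/m$, the cross section for identical bosons is $2\pi P/k^2$, and each event removes two orthoexcitons. Hence
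\begin{equation}
C=\frac{4\pi\hbar\,\eta}{3m}\left\langle\frac Pk\right\rangle ,
\label{C}
\end{equation}
where the average is over relative momenta. For excitons that share a single coherent mode, $C$ is half as large.

To find $P$, we choose a separation $R$ of a few Bohr radii $a_B$, beyond which the interaction is neglected. The four-body dynamics inside $R$ imposes on the two-component radial function a condition $u'(R)=Lu(R)$, where $L$ is a real symmetric matrix. Outside, with $Q={\rm diag}(k,k')$ and incoming amplitudes $v$,
\begin{equation}
u=Q^{-1/2}\left[e^{-iQ(r-R)}-e^{iQ(r-R)}S\right]v .
\end{equation}
At $r=R$ this gives $u'-iQu=-2iQ^{1/2}v$. In terms of $G=(L-iQ)^{-1}$,
\begin{equation}
u(R)=-2iGQ^{1/2}v,\quad S=1+2iQ^{1/2}GQ^{1/2},
\label{S}
\end{equation}
and therefore, exactly,
\begin{equation}
P=4kk'|G_{po}|^2=\frac{4kk'L_{op}^2}{|\det(L-iQ)|^2}.
\label{exact}
\end{equation}

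When $H_x=0$, the matrix $L$ is diagonal in the basis $|s\rangle,|t\rangle$. At wave number $\bar k$ its elements are $L_{s,t}=\bar k\cot(\bar kR+\delta_{s,t})$. We put $w=L_t-L_s$ and define the length
\begin{equation}
b=-\frac{\tan[\delta_s(\bar k)-\delta_t(\bar k)]}{\bar k}
 =-\frac{w}{L_sL_t+\bar k^2}.
\label{b}
\end{equation}
The second form is the subtraction formula for the cotangent. The length $b$ does not depend on $R$, and it tends to $a_s-a_t$ as $\bar k\to0$.

We make three assumptions, stated in units where $R=1$. (i) The wave number $k'$ is at most of order unity. (ii) The matrix $L$ and its first two derivatives with respect to $\bar k^2$ and to the exchange strength $k_0^2$ are at most of order unity. This says that the interior motion is fast and that $R$ is not close to a node. (iii) $|L_t|$ and $|w|$ are bounded away from zero, so that triplet scattering is not resonant and differs from singlet scattering. We put no lower bound on $|L_s|$, so $a_s$ and $b$ may be arbitrarily large. Under these assumptions we shall show that
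\begin{equation}
P=\frac{12\,kk'b^2}{16+(3k+k')^2b^2}\,\left[1+O(k_0^2R^2)\right],
\label{main}
\end{equation}
uniformly in $k$ and $b$. For equal carrier masses $k_0^2a_B^2=4\Delta E/E_b$, so the error is of order $\Delta E/E_b$. No expansion is made in $k_0b$ or in $k_0/k$.

The first step is to find how $H_x$ changes $L$. Let $\Psi_c$, with $c=s,t$, be the interior solution of $H_0$ for which $u(R)=|c\rangle$. By Green's theorem, the first-order change of $L_{cd}$ is $(m/\hbar^2)\langle\Psi_c|H_x|\Psi_d\rangle$, integrated over the interior. For $c=d=s$ this vanishes for any function $I(r)$, because each electron spin has zero expectation value in the singlet. Thus
\begin{equation}
\begin{gathered}
L=L_t-w|s\rangle\langle s|+X,\\
X=O(k_0^2),\qquad X_{ss}=O(k_0^4).
\end{gathered}
\label{L}
\end{equation}
The second-order shift of the thresholds changes the energy in Eq.~(\ref{kbar}) by $O(k_0^4)$, and we include its effect in $X$. The smallness of $X_{ss}$ is essential, since this is the element to which a weakly bound biexciton is sensitive.

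The second step is to isolate the resonant denominator. Let $B=L_t-iQ$ and $M=B+X$. Since $L-iQ=M-w|s\rangle\langle s|$,
\begin{equation}
\begin{gathered}
G=M^{-1}+\frac{M^{-1}|s\rangle\langle s|M^{-1}}{D},\\
D=\frac1w-\langle s|M^{-1}|s\rangle .
\end{gathered}
\label{G}
\end{equation}
The matrix $B$ is diagonal in the basis $|o\rangle,|p\rangle$, with $|B_\alpha|\ge|L_t|$. By (iii) its inverse is bounded, and
\begin{equation}
M^{-1}=B^{-1}-B^{-1}XB^{-1}+O(k_0^4).
\label{Minv}
\end{equation}
Using $B^{-1}=1/L_t+O(k')$ and $k_0\le k'$, we find
\begin{equation}
\langle s|B^{-1}XB^{-1}|s\rangle=\frac{X_{ss}}{L_t^2}+O(k_0^2k')=O(k_0^2k').
\end{equation}
It follows that $D=\sum_\alpha c_\alpha^2(1/w-1/B_\alpha)+O(k_0^2k')$.

The third step removes the dependence on $R$. Equation~(\ref{b}) gives the identity
\begin{equation}
\frac1w-\frac1{B_\alpha}
=\frac{-1/b+(k_\alpha^2-\bar k^2)/w-ik_\alpha}{L_t^2+k_\alpha^2}.
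\end{equation}
Each denominator equals $N[1+O(k_0^2)]$, with $N=L_t^2+\bar k^2$. The middle term of the numerator is $O(k_0^2)$, and by Eq.~(\ref{kbar}) its weighted sum is zero. Therefore
\begin{equation}
ND=-\frac1b-i\,\frac{3k+k'}{4}+O\!\left[k_0^2\left(\frac1{|b|}+k'\right)\right].
\label{D}
\end{equation}
The modulus of the leading part is at least $1/|b|$ and at least $k'/4$. The remainder is thus a relative correction $O(k_0^2)$ for every $b$.

Lastly, Eqs.~(\ref{G}) and (\ref{Minv}) give
\begin{equation}
G_{po}=\frac{c_oc_p\,[1+O(k_0^2)]}{B_oB_pD}+O(k_0^2).
\end{equation}
Since $B_oB_pD$ is bounded, the last term is also a relative correction $O(k_0^2)$. We now insert $|B_oB_p|=N[1+O(k_0^2)]$, $c_o^2c_p^2=3/16$ and Eq.~(\ref{D}) into Eq.~(\ref{exact}). The result is Eq.~(\ref{main}).

No formula built from $\delta_s$ and $\delta_t$ alone can have an error of smaller order under our assumptions. The element $X_{st}=O(k_0^2)$ is not fixed by these phase shifts. It changes $L_{op}$ by $X_{st}/2$, but the determinant in Eq.~(\ref{exact}) only by $O(k_0^2k')$. For fixed $L_s\ne0$ and small $k'$, it therefore changes $P$ at relative order $k_0^2$.

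Equations (\ref{C}) and (\ref{main}) give the rate coefficient
\begin{equation}
C=\frac{16\pi\hbar\,\eta}{m}\left\langle\frac{k'b^2}{16+(3k+k')^2b^2}\right\rangle .
\label{rate}
\end{equation}
Both earlier treatments appear as limits. At $\Delta E=0$, Eq.~(\ref{main}) becomes $P=\frac34\sin^2(\delta_s-\delta_t)$, as in Ref.~\cite{SC}. For $k\to0$ and small $k_0b$, Eq.~(\ref{rate}) becomes $C=\pi\eta\hbar k_0b^2/m$. This is the $\sqrt{\Delta E}$ law of Ref.~\cite{KM}, now with a definite prefactor.

Two upper bounds follow. The first uses only $P\le1$, and does not depend on assumptions (i)--(iii). A Maxwell distribution has $\langle1/k\rangle=2\hbar/(\pi mk_BT)^{1/2}$, so Eq.~(\ref{C}) gives
\begin{equation}
C\le\frac{8\sqrt\pi\,\eta\,\hbar^2}{3m\,(mk_BT)^{1/2}} .
\label{unit}
\end{equation}
The second has the accuracy of Eq.~(\ref{main}) and remains finite at $T=0$. Dropping the 16 in the denominator of Eq.~(\ref{rate}) and using $k'/(3k+k')^2\le1/k_0$, we obtain
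\begin{equation}
C\le\frac{16\pi\hbar\,\eta}{mk_0}
\label{ceil}
\end{equation}
for every $b$ and every momentum distribution.

The reverse process has the same probability $P$, because $S$ is symmetric. A pair of paraexcitons always has $J=0$, so its coefficient is $C'=(4\pi\hbar/m)\langle P/k'\rangle$. Using $k'dk'=k\,dk$ in the thermal average, we find
\begin{equation}
C'=9\,e^{-2\Delta E/k_BT}\,C,
\end{equation}
with $C$ the unpolarized value. This replaces the factor $e^{-\Delta E/k_BT}$ of Ref.~\cite{KM}, and it leads to the correct equilibrium ratio $n_o/n_p=3e^{-\Delta E/k_BT}$.

Our error estimate is asymptotic, and in Cu$_2$O the product $k_0R$ is not small. We therefore test Eq.~(\ref{main}) at a realistic splitting, on three models for which Eq.~(\ref{exact}) is elementary \cite{models}. All three have the scattering lengths of positronium. Table~\ref{tab} shows that their exact rates nevertheless differ by more than a factor of two, and that Eq.~(\ref{main}) reproduces each within 6\%. The degenerate-internal-states formula of atomic physics \cite{Stoof}, $P=\frac34kk'(a_s-a_t)^2$, cannot distinguish the models and is too large by 15\% to 150\%.

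\begin{table}[t]
\caption{The limit of $P/4k$ as $k\to0$, for $a_s=4.22$, $a_t=1.50$ and $k_0^2=0.32$, which corresponds to $\Delta E/E_b=0.08$. Lengths are in units of $a_B$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Model & $b$ & Exact & Eq.~(\ref{main}) & Ref.~\cite{Stoof}\\
\hline
Zero range & 1.81 & 0.311 & 0.325 & 0.785\\
Well and barrier & 2.61 & 0.676 & 0.638 & 0.785\\
Triplet hard core & 2.72 & 0.684 & 0.684 & 0.785\\
\end{tabular}
\end{ruledtabular}
\end{table}

To obtain numbers for Cu$_2$O we take $b$ from the four-body Coulomb problem with equal masses. Its scattering lengths depend only weakly on the mass ratio \cite{SC}. The Monte Carlo fits in Table~I of Ref.~\cite{SC} give, with $q=\bar ka_B$,
\begin{equation}
\delta_s-\delta_t=\pi-3.062\,q+3.133\,q^2-1.045\,q^3 .
\end{equation}
A cold gas has $\bar k=k_0/2$, or $q=0.26$--$0.32$ for the parameters below. There the fit gives $b=(2.65$--$2.60)\,a_B$. At $q=0$ it extrapolates to $3.06\,a_B$, whereas the variational values $a_s=4.22\,a_B$ and $a_t=1.50\,a_B$ \cite{Ivanov} give $2.72\,a_B$. At the biexciton energy, $\bar k^2=-\kappa^2$, one has $L_s=-\kappa$, and Eq.~(\ref{b}) gives $b=1/\kappa$. The known binding energy $0.064E_b$ \cite{SC} then implies $b=2.80\,a_B$. Thus $b$ is nearly constant, and we adopt $b=2.7\,a_B$. An error of 10\% in $b$ changes $C$ by less than 20\%.

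The $1s$ exciton of Cu$_2$O is not strictly hydrogenic, and this uncertainty in the input is not covered by the error term of Eq.~(\ref{main}). We indicate its size by using two parameter sets from the literature. The set of Ref.~\cite{KM} is $m=3m_0$ and $a_B=5.3$ \AA, with $m_0$ the free-electron mass, and it gives $k_0b=1.39$. The set of Ref.~\cite{Chae} is $m=2.6m_0$ and $a_B=7$ \AA, and it gives $k_0b=1.71$. For a cold unpolarized gas we find, respectively,
\begin{equation}
C=0.7\times10^{-16}\ \ {\rm and}\ \ 1.3\times10^{-16}\ {\rm cm^3/ns}.
\label{num}
\end{equation}
At the mean thermal wave number for 10 K these values are multiplied by 0.86 and 0.80. For 50 K the factors are 0.70 and 0.60.

We next compare with earlier theory and with experiment. With the same material parameters, Eq.~(\ref{num}) is seven times smaller than the estimate of Ref.~\cite{KM}. Some reduction is required whatever the interaction. For $m=3m_0$ and $\eta=1/3$, Eq.~(\ref{unit}) reads $C\le1.04\times10^{-15}\,[T({\rm K})]^{-1/2}$ cm$^3$/ns. The golden-rule value, which describes isotropic scattering, violates this bound above 4.4 K, and by more than a factor of three at 50 K. Our result is close to the coefficient measured in Ref.~\cite{OHara}. It thus supports the proposal of Ref.~\cite{KM} that spin exchange accounts for a large part of the loss of cold orthoexcitons.

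We do not reproduce the value $(2.8\pm0.4)\times10^{-15}$ cm$^3$/ns reported in the preprint of Ref.~\cite{Kubouchi}. Two-photon pumping creates polarized excitons, but even for $\eta=1$ we obtain only $(2.2$--$3.8)\times10^{-16}$ cm$^3$/ns. Those authors suggested that a biexciton resonance could enhance the rate. Equation~(\ref{ceil}) limits the enhanced coefficient to $(2.0$--$2.5)\times10^{-15}$ cm$^3$/ns, and this limit is approached only for $k_0|b|\gg4$. Either the measured coefficient, which rests on an indirect density calibration, overestimates spin exchange, or the effective-mass input is far from adequate. We leave this question open.

The same calculation describes cold paraexcitons, for which $k'\to0$ and $k=ik_0$. Equations (\ref{G})--(\ref{D}) still hold, with $k_0$ in place of $k'$ in the error terms. Equation~(\ref{S}) gives the scattering length $a_{pp}=R-G_{pp}$. Since $R-1/L_t$ equals $a_t$ to our accuracy,
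\begin{equation}
a_{pp}\simeq a_t+\frac{b'}{4-3k_0b'},
\label{app}
\end{equation}
where $b'$ is the value of $b$ at $\bar k^2=-3k_0^2/4$. For $\Delta E=0$ this is $(a_s+3a_t)/4\approx2.2\,a_B$, close to the value usually taken from Ref.~\cite{SC}.

The pole at $k_0b'=4/3$ marks the point where exchange unbinds the biexciton \cite{BR} and turns it into the resonance discussed in Ref.~\cite{Cam}. For constant $b$ it lies at $\Delta E=\frac89E_{xx}$, where $E_{xx}=\hbar^2/mb^2$ is the binding energy without $H_x$. First-order perturbation theory would give $\frac23E_{xx}$. With $b'\approx b$, both parameter sets lie just beyond the pole and give $a_{pp}<0$. The margin is comparable to our uncertainties, so we do not claim to have established the sign. However, for $b'=2.7\,a_B$ and $1.1\le k_0b'\le1.9$, Eq.~(\ref{app}) is either negative or larger than $5a_B$. The $\Delta E=0$ value should therefore not be assumed for the condensate.

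The pole also affects Auger decay. Suppose that this decay is weak and requires two identical carriers at the same point, so that in the $s$ wave it acts only in the singlet configuration. Its probability is then proportional to $|\langle s|u(R)\rangle|^2$. By Eqs.~(\ref{S}) and (\ref{G}), a slow pair entering in channel $\alpha$ has a loss coefficient proportional to $|\langle s|G|\alpha\rangle|^2\simeq c_\alpha^2/|L_twD|^2$. Including the weight $1/9$ of the $J=0$ state in an unpolarized gas, the ratio of the Auger coefficients is
\begin{equation}
\frac{A_{pp}}{A_{oo}}\simeq3\,\frac{16/b^2+k_0^2}{(4/b'-3k_0)^2}.
\label{auger}
\end{equation}
The unknown Auger matrix element has canceled. For $b'=b$ the ratio exceeds 20 throughout the range $1.1\le k_0b\le1.9$. If the measured $A_{pp}\sim10^{-16}$ cm$^3$/ns \cite{Yoshioka} has this origin, then $A_{oo}\lesssim5\times10^{-18}$ cm$^3$/ns, far below $C$. Under this hypothesis the two species have similar two-body coefficients for different reasons: cold orthoexcitons are lost by spin exchange, and paraexcitons by resonantly enhanced Auger decay.

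Two remarks bear on experimental tests. First, the factor $\eta$ follows from spin conservation alone. Until the spins relax, linearly polarized, unpolarized and circularly polarized gases have initial conversion rates in the ratio $3:1:0$. Checking this needs no absolute density. Second, stress can make the exchange anisotropic and split the orthoexciton level. There are then four coupled channels, $\alpha=pp,xx,yy,zz$, each with $c_\alpha^2=1/4$. The singlet expectation value of $H_x$ still vanishes, and for splittings of comparable size the same steps give
\begin{equation}
P_{xx\to pp}\simeq\frac{4k_{xx}k_{pp}}{\left|4/b+i\sum_\alpha k_\alpha\right|^2}.
\end{equation}
Here $\bar k^2=\frac14\sum_\alpha k_\alpha^2$, and $k_\alpha=i|k_\alpha|$ in a closed channel.

Finally, each converted exciton releases the energy $\Delta E$. Balancing this heating against acoustic-phonon cooling, as in Refs.~\cite{KBW,KM}, gives $n_o\propto T^{3/2}/C(T)$. Since $C$ falls by only 20--25\% between 10 and 50 K, the orthoexcitons still follow approximate adiabats in that model. At a given temperature, however, their density is five to ten times higher than the golden-rule rate would allow. Spin exchange is thus a weaker source of heat than was estimated, while the nearby biexciton appears to be the more serious concern for a paraexciton condensate. A calculation of $b$ with central-cell corrections would sharpen all of these predictions.

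\begin{thebibliography}{99}
\bibitem{waves} Two paraexcitons have only even partial waves, and by the Wigner threshold law the $d$-wave part of $C$ vanishes as $T^2$. For unequal carrier masses, odd waves allow one orthoexciton of the pair to convert, at a rate that vanishes as $T$. We neglect both contributions.
\end{thebibliography}

\end{document}
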